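\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Fld}{\bm{\mathcal{F}}}
\newcommand{\En}{\mathcal{E}}
\begin{document}

\title{Formation of Optimally Long-Lived Giant Cold Diatoms by Subradiant Atom-Cavity Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a cavity can bind two free cold atoms, in three dimensions, into a giant subradiant diatom that outlives both the cavity photon and the atomic excited state. In running-wave cavities of large cooperativity $\Co$, the longest lifetime that an adiabatic well can offer is $(8/3\gamma)(\Co/10)^{1/5}$, where $\gamma$ is the atomic decay rate. We construct quasibound states that reach this limit asymptotically. A single ring cavity comes within $0.5\%$ of it.
\end{abstract}
\maketitle

Two cold atoms sharing one excitation with a high-$Q$ cavity were predicted by Deb and Kurizki to form a giant diatom, 100 nm or more in size \cite{DK}. It is held by the resonant dipole-dipole interaction (RDDI) together with the atom-cavity coupling, and it is lost when the photon leaks out. The mechanism has since been extended to multilevel atoms at nanometer separations \cite{Pal}. Dark states of two moving atoms can evade cavity loss \cite{Yang}, but this does not protect them from spontaneous emission. How long can a cavity-bound diatom live when both losses are present? We show that the well of Ref.~\cite{DK} cannot beat both bare lifetimes, whereas a well formed by the \emph{gradient} of the cavity field beats both by a factor that grows without bound with the cooperativity $\Co$. For running-wave cavities we find the optimal lifetime at large $\Co$, including its prefactor:
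\begin{equation}
\tau_*=\frac{8}{3\gamma}\left(\frac{\Co}{10}\right)^{1/5}.
\label{tau}
\end{equation}
The optimal bond length is $0.2$ wavelengths at $\Co=280$ and shrinks only as $\Co^{-1/10}$. Our treatment includes the anisotropy and retardation of the RDDI, recoil and nonadiabatic transitions, and it does not require a good cavity.

The ingredients are familiar: subradiance \cite{Dicke}, forces exerted by a cavity vacuum \cite{vac}, and the balancing of cavity loss against atomic loss \cite{balance}. The resulting molecule differs from the observed subradiant dimers \cite{subr}, which live longer but are under 10 nm in size and rely on the chemical core. It also differs from long-range molecules bound by internal level splittings \cite{PLR} and from laser-driven pairs \cite{driven}. Here the cavity vacuum alone balances the RDDI force, which otherwise pulls a close subradiant pair together or pushes it apart \cite{forces}.

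We take two identical atoms of mass $m$ with a $J=0\to1$ transition of wave number $k$, and set $\hbar=1$. Their separation is $\mathbf R=\mathbf r_A-\mathbf r_B=R\mathbf n$, and $x=kR$. Cavity mode $j$ lies a frequency $\Delta_j$ below the transition and has energy decay rate $\kappa_j$. Its vector coupling $\mathbf g_j(\mathbf r)$ is a superposition of plane waves of wave number $k$. We use the rotating-wave approximation, apply no external fields, and assume that the mirrors leave the free-space emission unchanged. The cooperativity is
\begin{equation}
\Co=\sup_{\mathbf r,\ |\mathbf p|=1}\ \sum_j\frac{4|\mathbf p^\dagger\mathbf g_j(\mathbf r)|^2}{\kappa_j\gamma},
\label{coop}
\end{equation}
which for one mode is the usual $4g^2/\kappa\gamma$.

A one-excitation state $\chi=(\mathbf s,\mathbf a,c_j)$ consists of the symmetric and antisymmetric atomic amplitudes $\mathbf s,\mathbf a\in\mathbb C^3$ and the photon amplitudes $c_j$. Let $\Fld(\mathbf r)=\sum_jc_j\mathbf g_j(\mathbf r)$ and $\Fld_\pm=[\Fld(\mathbf r_A)\pm\Fld(\mathbf r_B)]/\sqrt2$. The state evolves under
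\begin{equation}
H=-\frac{\nabla_A^2+\nabla_B^2}{2m}+H_{ad}-\frac i2L,
\label{H}
\end{equation}
where the adiabatic Hamiltonian and the loss operator are given by
\begin{align}
\chi^\dagger H_{ad}\chi={}&\mathbf a^\dagger V\mathbf a-\mathbf s^\dagger V\mathbf s-\sum_j\Delta_j|c_j|^2\nonumber\\
&+2\,\mathrm{Re}(\mathbf s^\dagger\Fld_++\mathbf a^\dagger\Fld_-),\\
\chi^\dagger L\chi={}&\mathbf a^\dagger D\mathbf a+\mathbf s^\dagger(2\gamma-D)\mathbf s+\Gamma_c,
\end{align}
with $\Gamma_c=\sum_j\kappa_j|c_j|^2$. A lost excitation never returns, so the squared norm is the survival probability. Along and across $\mathbf n$, the RDDI tensor $V$ and the damping tensor $D$ have the components \cite{Lehmberg}
\begin{align}
V_\parallel+\tfrac i2(\gamma-D_\parallel)&=\frac{3\gamma}{2x^3}(1-ix)e^{ix},\nonumber\\
V_\perp+\tfrac i2(\gamma-D_\perp)&=-\frac{3\gamma}{4x^3}(1-ix-x^2)e^{ix}.
\label{VD}
\end{align}
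Both $D$ and $2\gamma-D$ exceed a positive constant times $\gamma\min(x^2,1)$. Up to relative corrections $O(x^2)$,
\begin{equation}
V\simeq V_0=u(3\mathbf{nn}-1),\quad D_\parallel\simeq\frac{\gamma x^2}{10},\quad D_\perp\simeq\frac{\gamma x^2}{5},
\label{near}
\end{equation}
where $u=3\gamma/4x^3$.

The adiabatic potentials are the eigenvalues $U$ of $H_{ad}$. At the bottom of a well the Hellmann--Feynman theorem gives
\begin{equation}
H_{ad}\chi=U\chi,\qquad \chi^\dagger(\partial_RH_{ad})\chi=0,
\label{eq}
\end{equation}
with the derivative taken at fixed midpoint and axis. We call any solution of Eq.~(\ref{eq}) an \emph{equilibrium}. Its width is $\Gamma=\chi^\dagger L\chi/\chi^\dagger\chi$. To cover wells whose bottom is a conical intersection, we also admit mixtures of degenerate eigenvectors. All quadratic expressions are then summed over the mixture.

In Ref.~\cite{DK} the atoms have two levels and the cavity couplings do not depend on $R$. The force condition then reads $(|a|^2-|s|^2)\,\partial_RV=0$, so the subradiant and superradiant states are equally populated. If $P$ is the photon fraction,
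\begin{equation}
\Gamma=(1-P)\gamma+P\kappa\ge\min(\gamma,\kappa)
\label{old}
\end{equation}
for every choice of couplings and detuning.

Position-dependent couplings can break Eq.~(\ref{old}), and our first result says by how much. \emph{There are numerical constants $\Co_0$ and $K$ such that, if $\Co\ge\Co_0$ and each mode is a transverse running plane wave, every equilibrium obeys}
\begin{equation}
\frac1\Gamma\le\tau_*+\frac1{\kappa_{\min}}+\frac K\gamma .
\label{bound}
\end{equation}
\emph{For modes of arbitrary shape the same holds with $\tau_*$ replaced by $(3/2)^{1/5}\tau_*$.} Here $\kappa_{\min}=\min_j\kappa_j$. The number of modes, their directions, polarizations and detunings are unrestricted.

For the proof we set $\gamma=k=1$. A purely photonic state has $\Gamma\ge\kappa_{\min}$. Otherwise we normalize $|\mathbf s|^2+|\mathbf a|^2=1$ and put $\Gamma'=\chi^\dagger L\chi$, so that
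\begin{equation}
\frac1\Gamma=\frac{1+\sum_j|c_j|^2}{\Gamma'}\le\frac1{\Gamma'}+\frac1{\kappa_{\min}} .
\label{split}
\end{equation}
Let $\epsilon=\Co^{-1/5}$. Since $\tau_*>1/\epsilon$, we may assume $\Gamma'\le\epsilon$. The lower bounds on $D$ and $2-D$ then give $x^2=O(\epsilon)$, and hence $|\mathbf s|^2=O(\epsilon)$.

We first bound the field gradient by the photon loss. The Cauchy--Schwarz inequality and Eq.~(\ref{coop}) give, everywhere,
\begin{equation}
|\Fld(\mathbf r)|^2\le F^2\equiv\Co\,\Gamma_c/4 .
\label{F}
\end{equation}
Bernstein's inequality \cite{Boas} states that a bounded function on the line with Fourier spectrum in $[-1,1]$ satisfies $\sup|f'|\le\sup|f|$. All derivatives of $\Fld$ along $\mathbf n$ are therefore bounded by $F$.

Running waves, $\mathbf g_j=g_j\mathbf e_je^{i\mathbf k_j\cdot\mathbf r}$, obey a stronger bound. Put $\eta_j=4|g_j|^2/\kappa_j$ and $\mathbf G=\partial_{\mathbf n}\Fld$. Transversality implies $(\mathbf k_j\cdot\mathbf n)^2\le1-|\mathbf e_j^\dagger\mathbf n|^2$, so for any vector $\mathbf p$
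\begin{equation}
|\mathbf p^\dagger\mathbf G|^2\le\frac{\Gamma_c}4\sum_j\eta_j\left(1-|\mathbf e_j^\dagger\mathbf n|^2\right)|\mathbf p^\dagger\mathbf e_j|^2 .
\label{frame}
\end{equation}
By Eq.~(\ref{coop}), the matrix $\sum_j\eta_j\mathbf e_j\mathbf e_j^\dagger$ is at most $\Co$ times the identity. We append terms of the same form until equality holds, which can only increase the sum in Eq.~(\ref{frame}). Then $\sum_j\eta_j=3\Co$, and
\[
\sum_j\eta_j|\mathbf p^\dagger\mathbf e_j|^2|\mathbf e_j^\dagger\mathbf n|^2\ge\frac{|\sum_j\eta_j\mathbf p^\dagger\mathbf e_j\mathbf e_j^\dagger\mathbf n|^2}{\sum_j\eta_j}=\frac\Co3|\mathbf p_\parallel|^2 .
\]
Thus $|\mathbf p^\dagger\mathbf G|^2\le F^2(|\mathbf p_\perp|^2+\frac23|\mathbf p_\parallel|^2)$. The choice $\mathbf p=\mathbf G_\perp+\frac32\mathbf G_\parallel$ gives
\begin{equation}
|\mathbf G_\perp|^2+\beta|\mathbf G_\parallel|^2\le F^2
\label{grad}
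\end{equation}
with $\beta=3/2$. For arbitrary modes Bernstein's inequality gives Eq.~(\ref{grad}) with $\beta=1$.

We next find the gradient that an equilibrium requires. Let $\mathbf b=x\mathbf G/\sqrt2$, evaluated at the midpoint. By Taylor's theorem, $\Fld_-$ and $x\partial_x\Fld_-$ both equal $\mathbf b+O(Fx^3)$, while $x\partial_x\Fld_+=O(Fx^2)$. Also $x\partial_xV=-3V_0+O(ux^2)$. The $\mathbf a$ component of the eigenvalue equation and the force condition become
\begin{align}
(U-V_0)\mathbf a&=\mathbf b+O(Z),\nonumber\\
2\,\mathrm{Re}\,\mathbf a^\dagger\mathbf b&=3\,\mathbf a^\dagger V_0\mathbf a+O(Z),
\label{two}
\end{align}
where $Z=\epsilon(u+Fx)$. Within the same error we may take $|\mathbf a|=1$. Put $q=|\mathbf a_\perp|^2$, so that $\mathbf a^\dagger V_0\mathbf a=u(2-3q)$. Multiplying the first equation by $\mathbf a^\dagger$ and using the second gives $U=\frac52u(2-3q)+O(Z)$. Therefore, up to $O(Z)$,
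\[
\mathbf b_\parallel=\tfrac32u(2-5q)\,\mathbf a_\parallel,\qquad \mathbf b_\perp=\tfrac32u(4-5q)\,\mathbf a_\perp .
\]
Substitution in Eq.~(\ref{grad}) yields
\begin{gather*}
\tfrac94u^2W_\beta(q)\le\tfrac12F^2x^2+O[\epsilon(u^2+F^2x^2)],\\
W_\beta(q)=q(4-5q)^2+\beta(1-q)(2-5q)^2 .
\end{gather*}
Since $W_\beta\ge W_1=4-8q+5q^2\ge4/5$, the error is of relative size $O(\epsilon)$. Equations (\ref{near}) and (\ref{F}) now give
\begin{align}
\Gamma'&\ge[1-O(\epsilon)]\left[\frac{(1+q)x^2}{10}+\frac{81\,W_\beta}{8\,\Co x^8}\right]\nonumber\\
&\ge\frac{1-O(\epsilon)}8\left[\frac{405\,(1+q)^4W_\beta}{\Co}\right]^{1/5},
\label{trade}
\end{align}
where the second line is the minimum over $x$. The first line shows the trade-off: a shorter bond radiates less, but needs more photon amplitude to hold it.

It remains to minimize over $q$. The derivative of $(1+q)^4W_1$ is $(1+q)^3(8-30q+30q^2)>0$, so its minimum is 4. The same monotonicity gives $(1+q)^4W_{3/2}\ge405/64>6$ for $q\ge1/2$. For $q\le1/2$ we use the identity
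\begin{multline*}
(1+q)^4W_{3/2}-6=\tfrac32q\left(q-\tfrac13\right)^2\\
+q\left[41q^3-\tfrac{31}2q+\tfrac{23}6\right]+q^5\left[15-\tfrac{45}2q-\tfrac{25}2q^2\right].
\end{multline*}
The last bracket is at least $5/8$. The other is positive because $41q^3+\frac{23}{12}+\frac{23}{12}\ge15.9\,q$ by the arithmetic-geometric mean inequality. The minimum for running waves is thus 6, at $q=0$. Since $\frac18(2430/\Co)^{1/5}=1/\tau_*$, Eqs.~(\ref{split}) and (\ref{trade}) prove both forms of the bound.

To build wells that reach the bound, we restore $\gamma$ and $k$ and use ring cavities. From now on $j$ labels a degenerate pair of modes $g_j\mathbf e_je^{\pm i\mathbf k_j\cdot\mathbf r}$, with real $\mathbf e_j$, decay rate $\kappa$ and cooperativity $C_j=8g_j^2/\kappa\gamma$. The total momentum is conserved, and we take it to be zero. The photon amplitudes are then $e^{\mp i\mathbf k_j\cdot(\mathbf r_A+\mathbf r_B)/2}\tilde c_{j\pm}(\mathbf R)$, and their recoil energy $k^2/4m$ is absorbed in $\Delta_j$. The amplitudes $\mathbf a$ and $d_j=i(\tilde c_{j+}-\tilde c_{j-})/\sqrt2$ decouple \emph{exactly} from the superradiant state. At energy $E$ they obey
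\begin{align}
\left(-\frac{\nabla_R^2}m+V-\frac i2D-E\right)\mathbf a+\sum_j\mathbf B_jd_j&=0,\nonumber\\
\left(-\frac{\nabla_R^2}m-\Delta_j-\frac i2\kappa-E\right)d_j+\mathbf B_j\cdot\mathbf a&=0,
\label{ring}
\end{align}
with $\mathbf B_j=2g_j\mathbf e_j\sin(\mathbf k_j\cdot\mathbf R/2)$.

We choose a small target separation $x_0$ and put $u_0=3\gamma/4x_0^3$. A design is specified by fixed positive numbers $\alpha_j$ and $w_j$, through
\begin{equation}
C_j=\alpha_jx_0^{-10},\qquad\Delta_j=\frac{g_j^2x_0^2}{w_ju_0}.
\end{equation}
With $k\mathbf R=x_0\mathbf y$, $E=u_0\En$ and $d_j=(g_jx_0/\Delta_j)f_j$, Eqs.~(\ref{ring}) become
\begin{gather}
\left(-h^2\nabla_y^2+\frac{V-iD/2}{u_0}-\En\right)\mathbf a+\sum_jw_jS_jf_j\mathbf e_j=0,\label{A}\\
\left[1+\frac{i\kappa}{2\Delta_j}+\frac{u_0}{\Delta_j}(\En+h^2\nabla_y^2)\right]f_j=S_j\,\mathbf e_j\cdot\mathbf a .\label{B}
\end{gather}
Here $S_j=(2/x_0)\sin(x_0\hat{\mathbf k}_j\cdot\mathbf y/2)$ and, with $\omega_r=k^2/2m$,
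\begin{equation}
h^2=\frac{8\omega_rx_0}{3\gamma},\quad\frac\kappa{\Delta_j}=\frac{6w_jx_0^5}{\alpha_j},\quad\frac{u_0}{\Delta_j}=\frac{9\gamma w_jx_0^2}{2\kappa\alpha_j}.
\label{small}
\end{equation}
For a given atom and $\kappa\ge\gamma$, all three vanish as $\Co\to\infty$. In this limit $f_j=(\hat{\mathbf k}_j\cdot\mathbf y)\,\mathbf e_j\cdot\mathbf a$, and the atoms move in the matrix potential
\begin{equation}
M(\mathbf y)=\frac{3\mathbf{nn}-1}{y^3}+\sum_jw_j(\hat{\mathbf k}_j\cdot\mathbf y)^2\,\mathbf e_j\mathbf e_j .
\end{equation}
Let $\lambda(\mathbf y)$ be its largest eigenvalue and $\mathbf v$ the unit eigenvector. The photon fraction $|d_j|^2=w_j(u_0/\Delta_j)|f_j|^2$ tends to zero. A state concentrated at $\mathbf y_0$ on this surface therefore has
\begin{equation}
\frac{\langle L\rangle}{\gamma x_0^2}\to\frac{(1+q)y_0^2}{10}+\frac92\sum_j\frac{w_j^2}{\alpha_j}(\hat{\mathbf k}_j\cdot\mathbf y_0)^2(\mathbf e_j\cdot\mathbf v)^2,
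\label{width}
\end{equation}
with $q=|\mathbf v_\perp|^2$. Below we write $\mathbf y=(1+\zeta)\hat{\mathbf z}+\bm\rho$, with $\bm\rho\perp\hat{\mathbf z}$.

The first design uses five rings. Let $\mathbf t_{1,2,3}$ be unit vectors $120^\circ$ apart in the $xy$ plane. The three main rings have
\[
\hat{\mathbf k}_j=\frac{\mathbf t_j+\sqrt2\,\hat{\mathbf z}}{\sqrt3},\qquad\mathbf e_j=\frac{\hat{\mathbf z}-\sqrt2\,\mathbf t_j}{\sqrt3},
\]
with $w_j=9/2$ and $\alpha_j=2430$. Their polarizations are orthonormal. Two weak auxiliary rings run along $\hat{\mathbf x}$ and $\hat{\mathbf y}$, with $\mathbf e_j=\hat{\mathbf z}$, $w_j=8$ and $\alpha_j=2430\,\delta$, for any fixed $\delta>0$. Hence $\Co=2430(1+2\delta)x_0^{-10}$.

At $\mathbf y_0=\hat{\mathbf z}$ we have $M=\mathrm{diag}(2,2,5)$, so $\lambda$ is simple and $\mathbf v=\hat{\mathbf z}$. To second order, the RDDI contributes $2-6\zeta+12\zeta^2-6\rho^2$ to $M_{zz}$. The main rings contribute $3(1+\zeta)^2+\frac34\rho^2$, and the auxiliary rings $8\rho^2$. In the elements coupling $\hat{\mathbf z}$ to the transverse directions, the first-order terms $3\bm\rho$ from the RDDI and $-3\bm\rho$ from the main rings cancel. Thus
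\begin{equation}
\lambda=5+15\zeta^2+\tfrac{11}4\rho^2+O(|\mathbf y-\mathbf y_0|^3),
\label{well}
\end{equation}
which is a well in all three dimensions. The auxiliary rings drop out of Eq.~(\ref{width}), which gives $\frac1{10}+\frac1{40}=\frac18$. Consequently
\begin{equation}
\langle L\rangle\,\tau_*\to(1+2\delta)^{1/5}.
\label{five}
\end{equation}

The second design uses one ring along $\hat{\mathbf z}$, with two degenerate polarizations, $w_j=3$ and $\alpha_j=3240/7$. Here $\Co=C_j$. In the basis $(\hat{\mathbf z},\hat{\bm\rho},\hat{\bm\varphi})$,
\begin{equation}
M=2+\begin{pmatrix}-6\zeta&3\rho&0\\3\rho&9\zeta&0\\0&0&9\zeta\end{pmatrix}+O(\zeta^2+\rho^2).
\end{equation}
The well bottom is now a conical intersection. As in Slonczewski's states on an upper Jahn--Teller cone \cite{Slon}, rotation keeps the molecule away from it.

We fix a small $\Lambda>0$ and let the conserved angular momentum $\ell$ about $\hat{\mathbf z}$ be the integer nearest to $\Lambda/h$. After extracting a factor $\rho^{-1/2}$ from the amplitudes, the kinetic operator is
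\[
-h^2(\partial_\zeta^2+\partial_\rho^2)+h^2\left[(\ell-\sigma)^2-\tfrac14\right]/\rho^2,
\]
where $\sigma$ is the constant spin-1 matrix about $\hat{\mathbf z}$. The last term is $\Lambda^2/\rho^2+O(h)$. With $(\zeta,\rho)=\Lambda^{2/3}(\zeta',\rho')$, the function $\Lambda^{-2/3}(\lambda+\Lambda^2/\rho^2-2)$ is smooth in $\zeta'$, $\rho'>0$ and $\Lambda^{2/3}$. At $\Lambda=0$ it equals
\[
\tfrac32\zeta'+\sqrt{\left(\tfrac{15}2\zeta'\right)^2+9\rho'^2}+\frac1{\rho'^2}.
\]
This diverges at infinity and as $\rho'\to0$. Its Hessian is positive definite, because the square root is convex and is flat only along rays, where $1/\rho'^2$ has positive curvature. It thus has a nondegenerate minimum, at which the eigenvalue is simple. By the implicit function theorem the minimum persists for small $\Lambda$.

As $\Lambda\to0$, stationarity in $\zeta$ gives $-6(1-q)+9q=0$, or $q=2/5$. Equation (\ref{width}) gives $\frac7{50}+\frac7{200}=\frac7{40}$, so that
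\begin{equation}
\langle L\rangle\,\tau_*\to\frac75\left(\frac4{21}\right)^{1/5}=1.0048\ldots
\label{one}
\end{equation}
We fix $\Lambda$ small enough that the limit at that $\Lambda$ stays below $1.005$.

Both wells lie above open channels, including attractive ones that lead to the chemical core. Our second result is that predissociation into these channels does not spoil the lifetime. \emph{Fix the atom, either design, and any $N$. For all sufficiently large $\Co$ and all $\kappa$ with $\gamma\le\kappa\le\gamma\Co^2$, there is a normalized state $\Psi$, localized in the well, such that for all $t\ge0$}
\begin{equation}
\left\|e^{-iHt}\Psi-e^{-iE_0t-\Gamma t/2}\,\Psi\right\|\le\gamma t\,\Co^{-N}.
\label{decay}
\end{equation}
\emph{Here $E_0$ is real, $\Gamma\tau_*\le1+\delta$ for the five rings, and $\Gamma\tau_*\le1.005$ for the single ring.} The short-range forces may be arbitrary, elastic or absorbing, provided they vanish in the well. The range of $\kappa$ includes both good cavities ($g_j\gg\kappa$) and bad ones ($g_j\ll\kappa$).

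We prove this by adapting the all-orders Born--Oppenheimer expansion \cite{BO} to the lossy equations (\ref{A}) and (\ref{B}). For the single ring we work in the $(\zeta,\rho)$ half-plane and include $\Lambda^2/\rho^2$ in $M$ and $\lambda$. In both designs $\lambda$ is then simple and has a nondegenerate minimum at some $\mathbf y_0$. Put $\mathbf y=\mathbf y_0+h^{1/2}\bm\xi$ and
\[
H_{osc}=-\nabla_\xi^2+\tfrac12(\bm\xi\cdot\nabla)^2\lambda(\mathbf y_0).
\]
Let $\mathcal P$ be the space of polynomials times the Gaussian ground state of $H_{osc}$. It consists of the finite combinations of oscillator eigenfunctions, and it is preserved by $\bm\xi$ and $\nabla_\xi$.

Since $x_0\propto h^2$, all coefficients in Eqs.~(\ref{A}) and (\ref{B}) have Taylor series in $h^{1/2}$. We treat $\gamma/\kappa$ and $\ell-\Lambda/h$ as independent bounded parameters. They enter polynomially, so all estimates are uniform in them. The bracket in Eq.~(\ref{B}) is $1+O(h^4)$, and we invert it as a formal series. Equation (\ref{A}) then reads
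\begin{equation}
\sum_{n\ge0}h^{n/2}(M_n-\En_n)\,\mathbf a=0,\qquad\En=\sum_{n\ge0}h^{n/2}\En_n .
\label{series}
\end{equation}
Here $M_0=M(\mathbf y_0)$, $M_1=\bm\xi\cdot\nabla M$, and $M_2$ is $-\nabla_\xi^2+\frac12(\bm\xi\cdot\nabla)^2M$ plus a constant matrix. Each $M_n$ is a differential operator with polynomial coefficients, and involves $\En_l$ only for $l\le n-8$.

Write $\mathbf a=\sum_nh^{n/2}\mathbf a_n$, with $\mathbf a_n=\phi_n\mathbf v+\bm\psi_n$ and $\bm\psi_n\perp\mathbf v$. Take $\En_0=\lambda(\mathbf y_0)$, $\bm\psi_0=0$ and $\En_1=0$. The last choice is consistent because $\mathbf v\cdot M_1\mathbf v=\bm\xi\cdot\nabla\lambda=0$. Let $Q$ be the inverse of $M_0-\En_0$ on the complement of $\mathbf v$, with $Q\mathbf v=0$. The part of Eq.~(\ref{series}) orthogonal to $\mathbf v$ gives
\[
\bm\psi_n=-Q\sum_{l=1}^n(M_l-\En_l)\,\mathbf a_{n-l}.
\]
By second-order perturbation theory for $\lambda$, we have $\mathbf v\cdot(M_2-M_1QM_1)\mathbf v=H_{osc}+\mu$, with $\mu$ a constant. The part along $\mathbf v$ at order $n+2$ is therefore
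\begin{equation}
(H_{osc}+\mu-\En_2)\phi_n=\begin{cases}0,&n=0,\\ \En_{n+2}\phi_0+r_n,&n\ge1,\end{cases}
\end{equation}
where $r_n\in\mathcal P$ is determined by $\phi_0,\dots,\phi_{n-1}$ and $\En_0,\dots,\En_{n+1}$. We take for $\phi_0$ any nondegenerate oscillator level, such as the ground state, which fixes $\En_2$. At each later step we choose $\En_{n+2}$ to make the right side orthogonal to $\phi_0$, and solve for $\phi_n\in\mathcal P$. The recursion never stops.

We now truncate the series for $\mathbf a$, $f_j$ and $\En$ at high order, and multiply the amplitudes by a smooth cutoff equal to one near $\mathbf y_0$. The Taylor remainders are high powers of $h$ times functions with Gaussian decay, and the cutoff error is exponentially small. Returning to Eqs.~(\ref{ring}) multiplies the residuals by $u_0$ or $g_jx_0$, and these are bounded by $\gamma$ times fixed powers of $1/h$. Since $\Co\propto h^{-20}$, a high enough truncation gives a normalized $\Psi$ with
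\begin{equation}
\|(H-E)\Psi\|\le\gamma\,\Co^{-N}.
\label{res}
\end{equation}
Exchange symmetry is imposed by adding the image at $-\mathbf R$, whose support is disjoint.

We may assume $N\ge1$. Writing $E=E_0-i\Gamma/2$, the imaginary part of $\langle\Psi|H-E|\Psi\rangle$ gives $\Gamma=\langle L\rangle+O(\gamma\Co^{-N})$. So $\Gamma$ is positive and is given by Eqs.~(\ref{five}) and (\ref{one}). Because $e^{-iHt}$ does not increase the norm, Duhamel's formula bounds the left side of Eq.~(\ref{decay}) by $t\|(H-E)\Psi\|$. This completes the proof. A nonzero total momentum $\mathbf P$ adds only a constant and a Doppler term of norm at most $k|\mathbf P|/2m$, so the result extends to packets sufficiently narrow in $\mathbf P$.

The molecules can be observed through the mirrors. In both designs Eq.~(\ref{width}) assigns one fifth of the decay to the cavity output, and the reverse process is photoassociation. The two frequencies of the well (\ref{well}) have an irrational ratio, so its axial vibrational levels are nondegenerate and Eq.~(\ref{decay}) applies to each of them. Their spacing is asymptotically
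\begin{equation}
\omega_v=2\sqrt{15}\,hu_0=\sqrt{90\,\gamma\omega_r/x_0^5}.
\end{equation}
Hence $\omega_v/\Gamma$ grows as $\Co^{9/20}$. The lines become resolved even when their spacing is far below the cavity linewidth, which was the obstacle at optical frequencies in Ref.~\cite{DK}.

For an estimate at moderate cooperativity, the on-axis adiabatic problem of the five-ring design can be solved with full retardation. The amplitude $a_z$ couples only to $d=(d_1+d_2+d_3)/\sqrt3$, with strength $B=2g\sin(x/\sqrt6)$. For $a_z=1$, Eq.~(\ref{eq}) gives $d=-V_\parallel'/2B'$ and $\Delta=B/d-V_\parallel-Bd$, where primes denote $\partial_x$. Therefore
\begin{equation}
(1+d^2)\,\Gamma=D_\parallel(x)+\frac{3V_\parallel'(x)^2}{C_1\gamma\cos^2(x/\sqrt6)} .
\label{exact}
\end{equation}
We take $\kappa/2\pi=40$ MHz and $C_1=280$, close to the linewidth and cooperativity of the optical example in Ref.~\cite{DK}. We use the 556 nm line of $^{174}$Yb, with $\gamma/2\pi=182$ kHz and $\omega_r/2\pi=3.7$ kHz, so that $g/2\pi\simeq16$ MHz. At $x=1.35$, or $R\simeq120$ nm, the detuning is $\Delta/2\pi\simeq1.07$ GHz. Equation (\ref{exact}) gives $\Gamma\simeq(0.171+0.053)\gamma\simeq2\pi\times41$ kHz, compared with a width of about 42 MHz in Ref.~\cite{DK}. The lifetime of $3.9\ \mu$s is $4.5$ atomic lifetimes, or about $10^3$ photon lifetimes. The curvature $U''\simeq5.5\gamma$ gives $\omega_v/2\pi\simeq120$ kHz, three times the width. These figures are adiabatic estimates only. Here $h\simeq0.27$, so zero-point corrections are appreciable, and we have not determined the cooperativity at which Eq.~(\ref{decay}) sets in.

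In summary, the gradient of a cavity vacuum field can hold two atoms in a subradiant state against their dipolar force. The resulting giant diatom outlives both the photon and the atomic excitation, and its predissociation is negligible to all orders in $1/\Co$. Among adiabatic wells in running-wave cavities, Eq.~(\ref{tau}) is the exact asymptotic optimum. For modes of arbitrary shape the exact prefactor remains open, but no such cavity can improve on the single ring by more than $9\%$.

\end{document}
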